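# Nilpotent vertex-transitive digraphs of large period are Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** The period of a digraph is the greatest common divisor of the lengths of its directed cycles. Let $X$ be a connected digraph of order $n$ on which a nilpotent group acts vertex-transitively, and let $\omega$ be the number of primes dividing $n$. We show that $X$ has a directed Hamilton cycle whenever the product of the primes dividing its period is at least $\min\{2^\omega,(2\omega)^C\}$, where $C$ is an absolute constant. This threshold cannot be lowered to $\omega$. The result takes Witte's theorem on $p$-groups to orders with arbitrarily many prime factors. We also reduce Lovász' conjecture for graphs with a transitive nilpotent group to Cayley graphs, and prove it for odd order when the commutator subgroup is a $p$-group and $p$ meets the same threshold. The conjecture for all nilpotent groups remains open.

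## 1. Introduction

Whether symmetry alone forces a Hamilton cycle is one of the oldest open questions about graphs. This paper considers the case where the symmetry comes from a nilpotent group. All groups and graphs are finite.

### 1.1. Hamilton cycles in vertex-transitive graphs

The following is the usual form of a problem of Lovász [Lov70].

**Conjecture 1.** *With five known exceptions, every connected vertex-transitive graph has a Hamilton cycle.*

This conjecture motivated the proof by Mütze and Su [MS17] that bipartite Kneser graphs are Hamiltonian. Their proof starts from the middle levels theorem [Müt16], and Kneser graphs themselves were settled later [MMN25]. Instead of fixing a family of graphs, one may restrict the group. The first class beyond abelian groups and groups of prime-power order is the following.

**Conjecture 2.** *Every connected graph on at least three vertices with a vertex-transitive nilpotent group of automorphisms has a Hamilton cycle.*

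### 1.2. Known results

Every connected vertex-transitive graph on $n\ge3$ vertices has a cycle of length $\Omega(n)$ [MZ26]. Hamilton cycles are known in large graphs of linear degree [CHM14], and in large Cayley graphs of degree at least $n^{1-c}$ [BDMP26].

For sparse graphs, the exact results depend on the group. Connected Cayley graphs of order at least three are Hamiltonian for abelian groups [CQ81], and for nilpotent groups with cyclic commutator subgroup [GM14]. For $p$-groups there is a directed statement.

**Theorem 3** ([Wit86]). *Every connected Cayley digraph of a nontrivial group of prime-power order has a directed Hamilton cycle.*

Vertex-transitive graphs of order $p^k$ were treated for $k\le5$ in [Mar85, Che98, Zha15]. Maghsoudi, Marušič and Miraftab recently handled all $k$.

**Theorem 4** ([MMM26]). *Every connected vertex-transitive graph of prime-power order at least three has a Hamilton cycle.*

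For several primes, the closest earlier result is due to Morris, and it concerns paths.

**Theorem 5** ([Mor12]). *A connected Cayley digraph of a nilpotent group has a directed Hamilton path if its outdegree is two, or if the commutator subgroup has prime-power order.*

### 1.3. Hamilton cycles in digraphs

Theorem 3 fails as soon as two primes are involved. For example, the Cartesian product of two directed cycles of coprime lengths is not Hamiltonian [Ran48, TE78]. This digraph has period 1, where the *period* is the greatest common divisor of the lengths of the directed cycles. We show that for nilpotent groups, every non-Hamiltonian example has a period with small radical.

## 2. Our results

Write $\omega(n)$ for the number of primes dividing $n$, and $\operatorname{rad}(n)$ for their product. Put $f(0)=1$ and
$$f(w)=\min\{2^w,(2w)^C\}\qquad(w\ge1),$$
where $C$ is an absolute integer constant fixed in Section 5. Hamilton cycles in digraphs are always directed.

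**Theorem 6.** *Let $X$ be a connected digraph of order $n\ge2$ and period $d$ with a vertex-transitive nilpotent group of automorphisms. If $\operatorname{rad}(d)\ge f(\omega(n))$, then $X$ has a Hamilton cycle. In particular, this holds if every prime dividing $n$ divides $d$.*

The degree and the nilpotency class are unrestricted, and the threshold is at most polylogarithmic in $n$. It is best possible apart from the value of $C$.

**Proposition 7.** *For every prime $p$ there is a connected non-Hamiltonian Cayley digraph of an abelian group, of order $n$ and period $p$, with $\omega(n)=p$.*

The hypothesis of Theorem 6 can often be read off from the group.

**Corollary 8.** *Let $S$ be a generating set of minimum size of a nontrivial nilpotent group $G$. Let $r$ be the product of the primes whose Sylow subgroup needs $|S|$ generators. If $r\ge f(\omega(|G|))$, then the Cayley digraph of $G$ and $S$ is Hamiltonian. This holds if all Sylow subgroups need equally many generators, or if all prime factors of $|G|$ are at least $f(\omega(|G|))$.*

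For example, this covers the unitriangular matrix groups over $\mathbb Z/m$ with their standard generators, for every dimension and modulus.

If a group $N$ acts on $X$, let $X/N$ be the digraph on the $N$-orbits with an arc between two orbits whenever $X$ has one. We regard a graph as a digraph with arcs in both directions.

**Theorem 9.** *Let a nilpotent group $G$ act vertex-transitively on a connected digraph $X$, and let $N$ be the subgroup generated by all vertex stabilizers. Then $X/N$ is a Cayley digraph of $G/N$. If it has a Hamilton cycle, then so does $X$.*

Thus Conjecture 2 is equivalent to its restriction to Cayley graphs. Finally, the method gives a case of Conjecture 2 that has no hypothesis on the edges.

**Theorem 10.** *Let $X$ be a connected graph of odd order $n\ge3$ with a vertex-transitive nilpotent group whose commutator subgroup is a $p$-group. If $p\ge f(\omega(n))$, then $X$ has a Hamilton cycle.*

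These results fall short of Conjecture 2. For instance, they leave open the groups $P\times\mathbb Z_m$, where $P$ is a nonabelian $p$-group, $p$ is small and $m$ has many prime factors.

## 3. Key lemma and proof of theorems

A nilpotent group $G$ is the direct product of its Sylow subgroups $G_\ell$, and the same holds for each of its subgroups. A proper subgroup has a proper normal closure, and it is strictly smaller than its normalizer. We use these facts, and Burnside's basis theorem, without further comment.

Fix a generating set $S$ of a nilpotent group $G$. For $K\le G$, let $K\backslash G$ be the digraph on the cosets $Kg$ with an arc *labelled* $s$ from $Kg$ to $Kgs$ for each $s\in S$. Loops and parallel arcs are kept. For $K=1$ this is the Cayley digraph $\operatorname{Cay}(G,S)$. A Hamilton cycle *uses* $s$ *at* $Kg$ if it leaves $Kg$ along the arc labelled $s$.

For $\emptyset\ne T\subseteq S$, put
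$$H(T)=\langle uv^{-1}:u,v\in T\rangle .$$
If $gH(T)g^{-1}\le K$, then all arcs that leave $Kg$ with labels in $T$ are parallel. A Hamilton cycle may therefore exchange one of them for another.

The first lemma is the argument of Witte [Wit86] and Morris [Mor12], with a record of where the labels end up.

**Lemma 11.** *Let $H=H(T)\le L\le G$, let $M$ be the normal closure of $H$ in $L$, and let $Q$ be a Hamilton cycle in $M\backslash G$. Suppose that for each $h\in L$ there is $g\in G$ with $gHg^{-1}=hHh^{-1}$ such that $Q$ uses a label from $T$ at $Mg$. Then $H\backslash G$ has a Hamilton cycle that uses a label from $T$ at $Hg$ whenever $Q$ does so at $Mg$.*

The main new ingredient is the next lemma. As in [MS17], the induction works because the cycle carries some extra structure. Here that structure is a supply of vertices at which labels can be exchanged.

**Lemma 12.** *Let $H=H(T)$, and let $Q$ be a Hamilton cycle in $H\backslash G$. Suppose that a set $U\subseteq N_G(H)$ has the following properties.*

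*(i) The cosets $Hg$, $g\in U$, are distinct, and $|U|\ge f(\omega(|G|))$.*

*(ii) The cycle $Q$ uses a label from $T$ at $Hg$ for every $g\in U$.*

*(iii) For each prime $\ell$, conjugation by the elements of $U$ induces at most $\ell$ different automorphisms of $G_\ell$.*

*Then $\operatorname{Cay}(G,S)$ has a Hamilton cycle.*

Both lemmas are proved in Section 4. Theorem 9 is proved in Section 6, independently of them.

*Proof of Theorem 6.* Partition $V(X)$ into $d$ cyclically ordered classes so that every arc leads from one class to the next. An automorphism that fixes a vertex preserves every class. Hence the period of the digraph $X/N$ in Theorem 9 is a multiple of $d$. Its order divides $n$, and $f$ is nondecreasing. So we may assume that $X=\operatorname{Cay}(G,S)$.

Let $H=H(S)$, and let $M$ be its normal closure in $G$. Any $a\in S$ generates $G/M$, so the arcs labelled $a$ form a Hamilton cycle in $M\backslash G$. Lemma 11 with $T=S$ and $L=G$ gives a Hamilton cycle in $H\backslash G$.

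Let $p$ be a prime dividing $d$. The length modulo $p$ of a directed walk from $1$ to $g$ defines a homomorphism $G\to\mathbb Z_p$ that sends every element of $S$ to $1$. Thus $H_p\ne G_p$. Choose a set $B_p$ of $p$ elements of $N_{G_p}(H_p)$ in distinct cosets of $H_p$. Then $U=\prod_{p\mid d}B_p$ has size $\operatorname{rad}(d)$ and satisfies (i)–(iii). Lemma 12 applies.

The last assertion follows from $\operatorname{rad}(n)\ge2^{\omega(n)}$. ∎

*Proof of Corollary 8.* If $G_p$ needs $|S|$ generators, then $S$ projects to a basis of $G_p/\Phi(G_p)$. Some homomorphism $G\to\mathbb Z_p$ therefore sends all of $S$ to $1$, so $p$ divides the period. At least one such prime exists, and Theorem 6 gives all the assertions. ∎

*Proof of Theorem 10.* By Theorem 9 we may assume that $X=\operatorname{Cay}(G,S)$ with $S=S^{-1}$. By [CQ81] we may assume that $G$ is nonabelian. Thus $G=P\times A$, where $P=G_p$ and $A$ is abelian.

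Choose $T\subseteq S$ that projects bijectively to a minimal generating set of $P$, and fix $a\in T$. Let $H=H(T)$, and let $M$ be its normal closure in $G$. Then $H_p\ne P$, and $P/M_p$ is cyclic of order at least $3$, generated by the image of $a$. In particular, $G/M$ is abelian.

We claim that $M\backslash G$ has a Hamilton cycle $Q$ with the following property:

$(*)$ For each $h\in P$ there is $z_h\in A$ such that $Q$ uses $a$ at $Mhz_h$.

Let $m\ge3$ be the order of $Ma$, and let $j$ be the index of $\langle Ma\rangle$ in $G/M$. Note that $j$ is odd. If $j=1$, take all arcs labelled $a$.

Otherwise, a Hamilton path in the quotient by $\langle Ma\rangle$ gives a spanning subgraph $C_m\,\square\,P_j$. Its vertices are pairs $(i,c)$ with $1\le i\le j$ and $c\in\mathbb Z_m$, and the label $a$ increases $c$ by one. Choose columns $c_1,\dots,c_{j-1}$ with $c_i\ne c_{i+1}$. Start with the $j$ row cycles. For each $i<j$, delete the edges between columns $c_i$ and $c_i+1$ in rows $i$ and $i+1$, and add the two edges joining these rows in those columns.

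The result is a Hamilton cycle that traverses consecutive rows in opposite directions. Since $j$ is odd, we can orient it to use $a$ at every vertex of rows $1$ and $j$ except $(1,c_1)$ and $(j,c_{j-1})$. Choose $c_1$ last, so that $c_1\ne c_2$ and these two vertices have different images in $P/M_p$. This excludes at most $1+m/3<m$ values. Each row maps onto $P/M_p$, so $(*)$ holds.

Since $A$ is central, $(*)$ allows us to apply Lemma 11 with $L=G$. Let $B$ consist of $p$ elements of $N_P(H_p)$ in distinct cosets of $H_p$. The resulting cycle in $H\backslash G$ and the set $U=\{bz_b:b\in B\}$ satisfy (i)–(iii). Lemma 12 completes the proof. ∎

*Proof of Proposition 7.* We use Rankin's argument [Ran48]. Take distinct primes $\ell_1,\dots,\ell_{p-1}$ other than $p$, and let $m$ be their product. Choose $\alpha\in\mathbb Z_m$ with $p\alpha+j\equiv0\pmod{\ell_j}$ for all $j$. In $G=\mathbb Z_p\times\mathbb Z_p\times\mathbb Z_m$ put
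$$a=(1,0,\alpha),\qquad b=(0,1,\alpha+1),\qquad t=b-a.$$
The subgroup $\langle t\rangle$ has index $p$, and $a$ generates the quotient. So $\operatorname{Cay}(G,\{a,b\})$ is connected and has period $p$.

If a Hamilton cycle uses $b$ at $g$, then it uses $b$ at $g+t$, because $g+t+a=g+b$. Hence each coset of $\langle t\rangle$ uses a single label. Suppose that $j$ cosets use $b$. Then $p$ steps along the cycle translate by $(-j,j,p\alpha+j)$, and this element must generate $\langle t\rangle$. It does not do so for any $0\le j\le p$. ∎

## 4. Proof of Lemmas 11 and 12

We need one group-theoretic fact [Mor12, Lemma 2.3]. If $H$ is a subgroup of a nilpotent group $L$ with normal closure $M$, then there is a series
$$H=K_0\trianglelefteq K_1\trianglelefteq\dots\trianglelefteq K_k=M$$
in which each $K_{i+1}/K_i$ has prime-power order, and $K_{i+1}$ is generated by $K_i$ and one $L$-conjugate of $H$.

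*Proof of Lemma 11.* We go down this series. Suppose that $Q_{i+1}$ is a Hamilton cycle in $K_{i+1}\backslash G$ that uses a label from $T$ at $K_{i+1}g$ whenever $Q$ does so at $Mg$. By hypothesis, there is such a $g$ with $K_{i+1}=K_i\cdot gHg^{-1}$.

Read from $K_{i+1}g$, the labels of $Q_{i+1}$ form a word $uw$ with $u\in T$. For every $v\in T$, the word $vw$ describes a Hamilton cycle with the same sequence of vertices. Hence $y_v=gvwg^{-1}$ lies in $K_{i+1}$. Since $y_vy_{v'}^{-1}=gvv'^{-1}g^{-1}$, the elements $y_v$ generate $K_{i+1}/K_i$.

By Theorem 3, the corresponding Cayley digraph has a Hamilton cycle $y_{v_1},\dots,y_{v_q}$. Consider the walk
$$v_1w\,v_2w\cdots v_qw$$
from $K_ig$. It is closed, and its $q$ blocks start at distinct vertices and end at distinct vertices. Following the fixed word $w$ backwards, we see that the blocks visit distinct vertices at each position. Different positions lie over different vertices of $K_{i+1}\backslash G$. So the walk is a Hamilton cycle $Q_i$.

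The labels of $Q_i$ agree with those of $Q_{i+1}$, except over $K_{i+1}g$, where they belong to $T$. The required property is therefore preserved. ∎

For composite orders, Theorem 3 is replaced by the following statement, proved in Section 5.

**Lemma 13.** *Let $Z$ be an additive cyclic group, and let $w=\omega(|Z|)$. Suppose that each of $D_1,\dots,D_m\subseteq Z$ contains $0$ and generates $Z$, and that $m\ge f(w)-1$. Then for every $x\in Z$, the set $x+D_1+\dots+D_m$ contains a generator of $Z$.*

We now prove Lemma 12 by removing labels from $T$ one at a time. Each removal spends some elements of $U$, and the passage to a smaller subgroup creates enough new ones to replace them.

*Proof of Lemma 12.* We use induction on $|T|$. If $|T|=1$, then $H=1$ and $Q$ is the required cycle.

Otherwise fix distinct $a,s\in T$, and put $T'=T\setminus\{s\}$ and $H'=H(T')$. Let $M$ be the normal closure of $H'$ in $H$. Since $H=\langle H',sa^{-1}\rangle$, the group $H/M$ is cyclic. The set $\pi$ of primes dividing its order consists exactly of the primes $\ell$ with $H'_\ell\ne H_\ell$. Put
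$$r=\prod_{\ell\in\pi}\ell,\qquad G_\pi=\prod_{\ell\in\pi}G_\ell,\qquad J=f(|\pi|),\qquad R=f(\omega(|G|)).$$
Then $1\le J\le\min\{r,R\}$.

*(a) Dividing $U$.* By (iii), some set $U_0\subseteq U$ of size at least $R/r$ induces a single automorphism of $G_\pi$. Choose $W\subseteq U$ of size $J-1$, taking elements of $U_0$ only after $U\setminus U_0$ is exhausted. Put $U_1=U_0\setminus W$. Since
$$r(R-J+1)\ge J(R-J+1)\ge R,$$
we have
$$|U_1|=\min\{|U_0|,\,|U|-J+1\}\ge R/r. \tag{1}$$

Left multiplication by an element of $N_G(H)$ is an automorphism of $H\backslash G$ that preserves labels. After translating $Q$ and $U$, we may therefore assume that $1\in U_1$. Then every element of $U_1$ centralizes $G_\pi$. It also normalizes $H_\ell=H'_\ell$ for each $\ell\notin\pi$, so it normalizes $H'$.

*(b) From $H$ to $M$.* First change the label of $Q$ to $a$ at all vertices $Hg$ with $g\in U$. Let $x\in H$ be the product of the labels along $Q$, starting from the vertex $H$.

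Suppose that we change the label at $Hg$, where $g\in W$, from $a$ to $u\in T$. The labels before this vertex have product $hg$ for some $h\in H$. So $x$ is replaced by
$$h\,(gua^{-1}g^{-1})\,h^{-1}x .$$
In the abelian group $H/M$, this multiplies $xM$ by $gua^{-1}g^{-1}M$, regardless of any other such changes. The set
$$D_g=\{gua^{-1}g^{-1}M:u\in T\}$$
contains the identity. It generates $H/M$, because $g$ normalizes $H$.

By Lemma 13, we can choose the labels at the $J-1$ vertices $Hg$, $g\in W$, so that $xM$ generates $H/M$. Traversing the resulting word $|H/M|$ times gives a Hamilton cycle in $M\backslash G$. This cycle uses $a$ at $Mhg$ for all $h\in H$ and $g\in U_1$.

*(c) From $M$ to $H'$.* Since $1\in U_1$, Lemma 11 applies with the label set $T'$ and $L=H$. It gives a Hamilton cycle $Q'$ in $H'\backslash G$ that uses a label from $T'$ at $H'hg$ for all $h\in H$ and $g\in U_1$.

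For each $\ell\in\pi$, choose a set $B_\ell$ of $\ell$ elements of $N_{H_\ell}(H'_\ell)$ in distinct cosets of $H'_\ell$. Put
$$U'=\Big\{bg:\ b\in\prod_{\ell\in\pi}B_\ell,\ g\in U_1\Big\}\subseteq N_G(H').$$
The cosets $H'bg$ are distinct, and (1) gives $|U'|=r|U_1|\ge R$. This is (i), and we have just verified (ii).

For $\ell\in\pi$, the element $bg$ acts on $G_\ell$ as the $\ell$-component of $b$ does. For $\ell\notin\pi$, it acts as $g$ does. Thus (iii) holds as well. The induction hypothesis now applies to $T'$, $Q'$ and $U'$. ∎

## 5. Proof of Lemma 13

When every $D_i$ is $\{0,1\}$, the lemma is a bound on Jacobsthal's function. In that case Kanold [Kan67] obtained the bound $2^w$, and Iwaniec [Iwa78] obtained a polynomial bound by sieving. We need arbitrary generating sets $D_i$.

The case $w=0$ is trivial. Otherwise, let $\ell_1<\dots<\ell_w$ be the primes dividing $|Z|$. An element generates $Z$ if and only if it lies in none of the subgroups $\ell_iZ$.

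*Part (a): the case $m\ge2^w-1$.* Choose a character $\chi_i$ of $Z$ of order $\ell_i$. On $D_1\times\dots\times D_m$ consider the function
$$F(d_1,\dots,d_m)=\prod_{i=1}^w\big(1-\chi_i(x+d_1+\dots+d_m)\big).$$
It suffices to show that $F$ is not identically zero.

Expanding the product writes $F$ as the constant $1$ plus multiples of $2^w-1$ functions of the form $\psi(d_1)\cdots\psi(d_m)$. Each $\psi$ is a nontrivial character. Assign a different coordinate $k$ to each $\psi$. Since $D_k$ generates $Z$ and contains $0$, the character $\psi$ is nonconstant on $D_k$. So some linear functional on the functions $D_k\to\mathbb C$ sends $\psi$ to $0$ and the constant $1$ to $1$.

Apply these functionals in their coordinates, and evaluate at $0$ in all other coordinates. This sends $F$ to $1$, so $F\ne0$.

*Part (b): the case $m\ge(2w)^C-1$.* By discarding elements, we may assume that $|D_i|\le w+1$. Choose $d_i\in D_i$ independently and uniformly, and put $y=x+\sum_i d_i$. We claim that for every divisor $q$ of $|Z|$,
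$$\Big|\Pr(y\in qZ)-\frac1q\Big|\le\varepsilon:=\frac{6(w+1)}{\sqrt m}. \tag{2}$$

Identify $Z/qZ$ with $\mathbb Z_q$. Write $\|\cdot\|$ for the distance to the nearest integer. For $a\in\mathbb Z_q$ put
$$\varphi_k(a)=\mathbb E\,e^{2\pi i ad_k/q},\qquad |a|_k=\max_{d\in D_k}\|ad/q\|.$$
Since $0\in D_k$ and $1-\cos2\pi\theta\ge8\|\theta\|^2$, we have $|\varphi_k(a)|^2\le1-8|a|_k^2/(w+1)^2$. Hence
$$|\varphi_k(a)|^m\le e^{-\lambda|a|_k^2},\qquad\text{where }\lambda=\frac{4m}{(w+1)^2}.$$

Next, for $\rho>0$, the set $B=\{a:|a|_k\le\rho\}$ has at most $12\rho q$ nonzero elements. To see this, suppose that $0\ne a\in B$. As $D_k$ generates $\mathbb Z_q$, some multiple of $a$ has norm at least $1/3$. The norms of consecutive multiples differ by at most $\rho$. So for each integer $0\le j\le1/(12\rho)$, some multiple $a_j$ has norm in $[4j\rho,(4j+1)\rho]$. By the triangle inequality the sets $a_j+B$ are disjoint, which gives the bound.

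It follows that
$$\frac1q\sum_{a\ne0}|\varphi_k(a)|^m\le\int_0^\infty12\rho\cdot2\lambda\rho\,e^{-\lambda\rho^2}\,d\rho=6\sqrt{\pi/\lambda}\le\varepsilon .$$
By Fourier inversion, the left side of (2) is at most $q^{-1}\sum_{a\ne0}\prod_k|\varphi_k(a)|$. The inequality $\prod_k|\varphi_k(a)|\le m^{-1}\sum_k|\varphi_k(a)|^m$ now proves (2).

We use the fundamental lemma of sieve theory [IK04, Fundamental Lemma 6.3] in the following form. There is an absolute integer $\sigma$ with this property. Let $z\ge2$, and for each prime $p\le z$ let $E_p$ be an event and let $0\le g(p)\le1/p$. Suppose that for every set $I$ of these primes,
$$\Big|\Pr\Big(\bigcap_{p\in I}E_p\Big)-\prod_{p\in I}g(p)\Big|\le\varepsilon .$$
Then the probability that no $E_p$ occurs is at least $\frac12\prod_{p\le z}(1-g(p))-\varepsilon z^\sigma$.

Index the event $y\in\ell_iZ$ by the $i$-th prime $p_i$, and put $g(p_i)=1/\ell_i$. We may take $z=p_w\le(2w)^2$. Also $\ell_i\ge i+1$, so $\prod_i(1-1/\ell_i)\ge1/(w+1)$. By (2), the element $y$ generates $Z$ with probability at least
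$$\frac1{2(w+1)}-\frac{6(w+1)(2w)^{2\sigma}}{\sqrt m}.$$
This is positive when $m>144(w+1)^4(2w)^{4\sigma}$. Thus $C=4\sigma+12$ suffices. ∎

## 6. Proof of Theorem 9

A *necklace over* a group $P$ is a digraph with nonempty layers $V_0,\dots,V_{m-1}$ such that:

- every arc leads from some $V_i$ to $V_{i+1}$, with indices modulo $m$;
- at least one arc leaves each layer;
- $P$ acts by automorphisms, and acts regularly on each layer.

The proof of Theorem 4 in [MMM26] also extends Witte's theorem and uses cyclically arranged layers. We therefore claim no novelty for the next lemma or for the $p$-group case of Theorem 9.

**Lemma 14.** *A weakly connected necklace over a $p$-group $P$ has a Hamilton cycle.*

*Proof.* We use induction on $|P|$. If $P=1$, the necklace is a cycle. Otherwise choose a directed walk $v_0,\dots,v_m$ with $v_i\in V_i$, and write $v_m=xv_0$. For $1\le i\le m$ put
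$$D_i=\{d\in P: v_{i-1}\to dv_i\text{ is an arc}\}.$$
The arcs of the necklace are exactly $gv_{i-1}\to gdv_i$ with $g\in P$ and $d\in D_i$. So weak connectivity means that $x$ and the sets $D_i$ generate $P$.

We may assume that $x\notin\Phi(P)$. Indeed, if $x\in\Phi(P)$, then some $d\in D_i$ lies outside $\Phi(P)$. Replacing $v_j$ by $dv_j$ for all $j\ge i$ changes $x$ to $dx$.

Extend $x$ to a basis modulo $\Phi(P)$ by elements of the sets $D_i$. Keep only the orbits of arcs that correspond to these elements or to $1\in D_i$. The resulting necklace is still weakly connected. Let $\chi:P\to\mathbb Z_p$ send $x$ to $1$ and the other basis elements to $0$. The orbits of $\ker\chi$ turn this necklace into a necklace over $\ker\chi$ with $pm$ layers, and induction applies. ∎

*Proof of Theorem 9.* The group $G/N$ acts regularly on the vertices of $X/N$, so this is a Cayley digraph.

Call a normal subgroup $M$ of $G$ *good* if it is generated by its vertex stabilizers $M_v$ and $X/M$ has a Hamilton cycle. By hypothesis, $N$ is good. It suffices to show that every good $M\ne1$ contains a smaller good subgroup.

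Since $G$ is nilpotent, it has a normal subgroup $M_1<M$ whose index in $M$ is a prime $p$. The groups $M_v$ are conjugate in $G$ and generate $M$, so none of them lies in $M_1$. Thus $M=M_1M_v$ for every $v$. Put
$$M_2=\langle M_1\cap M_v:v\in V(X)\rangle .$$
This subgroup is normal in $G$, lies in $M_1$, and is generated by its vertex stabilizers.

The nilpotent group $\overline M=M/M_2$ is generated by elements of order $p$, so it is a $p$-group. Its subgroup $P=M_1/M_2$ is transitive on each $\overline M$-orbit in $X/M_2$, because $M=M_1M_v$. It is also semiregular, because $M_1\cap M_v\le M_2$.

Let $Y$ be the spanning subdigraph of $X/M_2$ formed by all arcs that lie over a fixed Hamilton cycle of $X/M$. Then $Y$ is a necklace over $P$, and it is invariant under $\overline M$.

Take a path in $Y$ that meets each layer once. The weak component containing this path is preserved by the stabilizer in $\overline M$ of each vertex on the path. Every vertex stabilizer is $\overline M$-conjugate to one of these. So they generate a subgroup whose normal closure is $\overline M$, and by nilpotency they generate $\overline M$ itself. The component is therefore $\overline M$-invariant, and it equals $Y$.

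Lemma 14 gives a Hamilton cycle in $X/M_2$, so $M_2$ is good. ∎
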